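\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\rm E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\mathsf{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Milstein-type schemes for fractional SDEs with rough coefficients:\\[1mm]
sharp rates and the critical H\"older exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf R\'esum\'e.} Pour une EDS scalaire elliptique dirig\'ee par un mouvement brownien
fractionnaire d'indice $H$, nous d\'eterminons l'exposant optimal de convergence des sch\'emas de
type Milstein en fonction de la r\'egularit\'e $\gamma$ du coefficient. Si $H>1/2$, le sch\'ema
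d'Euler converge pour tout coefficient de classe $C^\gamma$ si et seulement si $\gamma>(1-H)/(3H)$.

\medskip
\noindent{\bf Abstract.} For a scalar elliptic SDE driven by a fractional Brownian motion of index
$H$, we find the optimal exponent of convergence of the Milstein-type schemes of every size, as a
function of the H\"older regularity $\gamma$ of the diffusion coefficient. For the Euler scheme and
$H>1/2$ it is $\min\{2H-1,\,2H\gamma,\,H(1+3\gamma)-1\}$. This scheme converges for all $C^\gamma$
coefficients if and only if $\gamma>(1-H)/(3H)$, one third of the regularity required by Young
integration. At the critical exponent it can converge, along a subsequence, to the solution of a
different equation. The schemes of size $m\ge1$ converge for $H>1/(m+3)$ with only the $m$
derivatives needed to write them down.
}

\section{Introduction}

Let $B=(B_t)_{t\in[0,1]}$ denote fractional Brownian motion of index $H\in(0,1)$, the continuous
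centered Gaussian process with $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$. We study the equation
\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dB_t,\qquad X_0=x\in\R .
\end{equation}
For $\gamma>0$, let $C^\gamma$ be the space of functions with bounded continuous derivatives of
orders $0,\dots,\lfloor\gamma\rfloor$, the last one being H\"older continuous of order
$\gamma-\lfloor\gamma\rfloor$. Put $\Sigma^\gamma=\{\sigma\in C^\gamma:\inf\sigma>0\}$ and
$\Sigma^\infty=\bigcap_\gamma\Sigma^\gamma$. For $\sigma\in\Sigma^\gamma$, the solution of
(\ref{sde}) is
\[
X_t=F^{-1}(B_t),\qquad F(y)=\int_x^y\frac{dr}{\sigma(r)} .
\]
It is the limit of the classical solutions along any smooth uniform approximations of $B$ and
$\sigma$. With $\mathscr Dh=\sigma h'$, the Milstein-type scheme of size $m\ge0$, due to Nourdin
\cite{N05}, starts from $x$ and is given by
\begin{equation}\label{scheme}
X^n_{(j+1)/n}=X^n_{j/n}+\sum_{i=0}^m\frac{\mathscr D^i\sigma(X^n_{j/n})}{(i+1)!}
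\big(B_{(j+1)/n}-B_{j/n}\big)^{i+1}.
\end{equation}
It makes sense for $\gamma\ge m$. The sizes $0$ and $1$ give the Euler and Milstein schemes. We write
$\mathcal E_n(\sigma)=\max_{k\le n}|X^n_{k/n}-X_{k/n}|$.

For smooth coefficients the error is well understood. Set
\[
\theta=\min(H,1-H),\qquad \rho_m=(m+2)H-1+\theta\,{\bf 1}_{\{m\text{ odd}\}} .
\]
After the work of Neuenkirch and Nourdin \cite{NN} on the Euler scheme, Gradinaru and Nourdin
\cite[Theorem 4.1]{GN} proved that, for $\sigma\in\Sigma^\infty$ and $H>1/(m+2)$,
\begin{equation}\label{gn}
n^{\rho_m}(X^n_1-X_1)\quad\text{converges to an explicit limit,}
\end{equation}
in law if $m$ is odd and $H=1/2$, and in probability otherwise. Aida and Naganuma \cite{AN} and
Ueda \cite{U} treated equations with drift. For systems, see \cite{HLN,LT}.

The work on irregular coefficients has mainly concerned the drift: see \cite{BDG} for additive
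fractional noise and \cite{GLL} for the Brownian Milstein scheme. Song, Ling, Wang and Wang
\cite{SLWW} recently obtained the Euler rate $2H-1$ for systems with H\"older drift and elliptic
$\sigma\in C^3$. For irregular $\sigma$, Matsuda and Perkowski \cite{MP} and Matsuda and Mayorcas
\cite{MM} proved pathwise uniqueness for elliptic systems. The latter paper assumes $H>1/3$ and
$\gamma>\max\{1/(2H),(1-H)/H\}$. A scalar equation with a discontinuous coefficient is solved in
\cite{GLT}.

For (\ref{scheme}) with irregular $\sigma$, the only approach we know of is pathwise, as in Davie
\cite{D}. If $m\le\gamma\le m+1$, one step changes $F(X^n)-B$ by
$O(|B_{(j+1)/n}-B_{j/n}|^{1+\gamma})$. This gives the rate $H(1+\gamma)-1$, and convergence under
Young's condition $\gamma>(1-H)/H$.

The questions studied in \cite{GN} therefore remain to be answered on $\Sigma^\gamma$, where both
the solution and the scheme are defined. How much regularity does convergence require? Can the scheme
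have a wrong limit? How does the rate depend on $\gamma$? We show that the optimal exponent is
\begin{equation}\label{rho}
\rho=\rho(\gamma)=
\begin{cases}
\min\{2H-1,\ 2H\gamma,\ H(1+3\gamma)-1\},&m=0,\\
\min\{\rho_m,\ H(1+\gamma)-\frac12\},&m\ge1,
\end{cases}
\end{equation}
and that the Euler scheme can create an arbitrary drift $c\,\sigma(X)dt$ when $\gamma=(1-H)/(3H)$.

Here is the reason for this threshold. Over one step, $\sigma$ oscillates by $a=n^{-H\gamma}$. The
error is a weighted sum whose weights are evaluated along the scheme, so each local error affects the
later ones. A bias of degree $k$ in $a$ at each step would give a total error $a^kn^{1-H}$. The bias
of degree one averages out in space. The bias of degree two is cancelled by a reflection symmetry,
which has to be used at every time scale. The bias of degree three survives. The cubic term resembles
the energy flux in Onsager's problem \cite{CET}, and the resulting drift is a ratchet effect in the
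sense of \cite{R}.

As in \cite{GN}, we view the scheme as the exact flow evaluated at a perturbation of $B$. The
telescoping over scales is a discrete form of stochastic sewing \cite{Le,MP}. The new ingredient is a
second-order version of it, based on two-sided conditioning, in which the quadratic term is isolated
and cancelled.

Section 2 contains the estimates on weighted sums and Gaussian vectors. Section 3 expands one step of
the scheme. The main results are stated and proved in Section 4.

\section{Weighted sums along fractional Brownian motion}

Throughout, $n$ is large and
\[
\ell=n^{-H},\quad \Lambda=\log n,\quad S_t=B_{t/n}/\ell,\quad \xi_j=S_{j+1}-S_j .
\]
Let $\mathscr F_j$ be generated by $S_0,\dots,S_j$. Adapting a notation from \cite{EKY}, we write
$\Xi\prec h$, or $\Xi=O_\prec(h)$, if $\|\Xi\|_{L^p}\le C_{p,\ve}n^\ve h$ for all $p<\infty$ and
$\ve>0$, uniformly in the time and scale indices. This relation is stable under products,
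conditional expectations, sums of $\Lambda^C$ terms and maxima of $n^C$ terms. A quantity is
{\it negligible} if it is $\prec n^{-N}$ for every $N$. The norm $\|\cdot\|_\infty$ always refers to
the space variable.

We denote by $P_\lambda$ the Fourier multiplier $\chi(\cdot/\lambda)$, where $\chi$ is smooth, even,
equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. A {\it power sum} is a function
$h(\tau)=\sum_ic_i\tau^{\alpha_i}$ with finitely many fixed real exponents and coefficients $c_i\ge0$
that may depend on $n$. We often use that
\begin{equation}\label{ps}
h(\tau')\le h(1)+h(\tau)\qquad\text{for }1\le\tau'\le\tau .
\end{equation}

We realize $S$ by its continuous wavelet representation. Let $W$ be a white noise on
$\R\times(0,\infty)$. For a suitably normalized $\psi\in C_c^\infty(-1,1)$,
\[
S_t=\iint\Big[\psi\Big(\frac{t-u}L\Big)-\psi\Big(\frac{-u}L\Big)\Big]L^{H-1}W(du,dL),
\]
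since the right-hand side is Gaussian, $H$-self-similar and has stationary increments. Put
\[
S^{\tau,\tau'}_t=\iint_{\tau<L\le\tau'}\psi\Big(\frac{t-u}L\Big)L^{H-1}W(du,dL),\qquad
Z^\tau=S-S^{0,\tau},\qquad \zeta^\tau_j=Z^\tau_{j+1}-Z^\tau_j .
\]
The process $S^{\tau,\tau'}$ is stationary, with variance $c(\tau'^{2H}-\tau^{2H})$, and
\begin{equation}\label{inc}
\|S^{\tau,\tau'}_t-S^{\tau,\tau'}_s\|_{L^2}\le\|Z^\tau_t-Z^\tau_s\|_{L^2}
\lesssim\min\{|t-s|^H,\ |t-s|\,\tau^{H-1}\}.
\end{equation}

For $\tau>0$ and $j\ge3\tau$, let $\mathscr G_\tau(j)$ be generated by $W$ outside the box
$\{L\le\tau,\ |u-j|\le2\tau\}$. Write $\E_{\tau,j}$ for the corresponding conditional expectation.
The whole process $Z^\tau$ and the variables $S_t$ with $|t-j|\ge3\tau$ are
$\mathscr G_\tau(j)$-measurable. The variables $S_t^{\tau_0,\tau}$ with $|t-j|\le\tau$ are
independent of $\mathscr G_\tau(j)$.

In particular ${\rm Var}(S_j|\mathscr F_k)\gtrsim(j-k)^{2H}$. This bounds from below the determinant
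of the conditional covariance matrix of successive normalized increments, whose entries are at most
$1$. Hence, for $j_0<\dots<j_d$ and $d\le3$,
\begin{equation}\label{lnd}
{\rm Var}\Big(\sum_i\lambda_i(S_{j_i}-S_{j_{i-1}})\,\Big|\,\mathscr F_{j_0}\Big)
\gtrsim\sum_i\lambda_i^2(j_i-j_{i-1})^{2H}.
\end{equation}

From now on a {\it scale} is an element of $\{0,1,2,4,\dots\}$, and $\tau^+$ is the scale following
$\tau$. For $j\ge1$ we set $\mathscr G_0(j)=\mathscr G_{1/4}(j)$. All $S_i$ with integer $i\ne j$ are
$\mathscr G_0(j)$-measurable. {\it In upper bounds, the scale $0$ is read as $1$.}

The first lemma is a mixingale inequality in the spirit of \cite{McL}.

\begin{lem}\label{sum}
Let $h$ be a power sum and $1\le t\le n$. Let $\Xi_j$ be $\mathscr F_{j+1}$-measurable, with
$\Xi_j\prec h(1)$ and $\E[\Xi_j|\mathscr F_{j-3\tau}]\prec h(\tau)$ for all scales $1\le\tau\le t$
and all $j\ge3\tau$. Then any sum of at most $t$ consecutive $\Xi_j$ is
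$\prec t^{1/2}h(1)+t\,h(t)$.
\end{lem}

\noindent{\bf Proof.} Put $\Xi_j^\tau=\E[\Xi_j|\mathscr F_{j-3\tau}]$ if $j\ge3\tau$, and
$\Xi^\tau_j=0$ otherwise. Let $\tau_*$ be the largest scale not exceeding $t$, and write
\[
\Xi_j=(\Xi_j-\Xi^1_j)+\sum_{1\le\tau<\tau_*}(\Xi_j^\tau-\Xi_j^{2\tau})+\Xi_j^{\tau_*}.
\]
Apart from $O(\tau)$ initial indices, the differences at scale $\tau$ split along arithmetic
progressions into $O(\tau)$ martingale difference sequences. By Burkholder's inequality their sum is
$\prec(\tau t)^{1/2}h(\tau)$. The last term contributes $t\,h(t)$. Now use (\ref{ps}).\fin

\begin{lem}\label{high}
Let $G\sim\mathscr N(0,1)$, $\|h\|_\infty\le1$ and $\lambda R\gtrsim\Lambda$. Let $Q,Q_1$ be
polynomials of bounded degree whose coefficients are $O(n^C)$ and $O(n^{-c})$ respectively, with
$c>0$. Then
\[
\E\big[(h-P_\lambda h)\big(y+R(G+Q_1(G))\big)\,Q(G)\big]
\]
is negligible, uniformly in $y$.
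\end{lem}

\noindent{\bf Proof.} By scaling take $R=1$. Let $\varphi$ be the density of $G$. If $Q_1=0$, the
expectation is bounded by $\|(1-P_\lambda)(Q\varphi)\|_{L^1}$. This is controlled by the $H^1$ norm
of the Fourier transform, which is $O(n^Ce^{-c'\Lambda^2})$.

In general, discard $\{|G|>\Lambda\}$ and change variables to $r'=r+Q_1(r)$. By fixed point iteration
and Taylor's formula, the inverse map, its Jacobian and $\varphi(r)/\varphi(r')$ are polynomials in
$r'$ with bounded coefficients, up to $O(n^{-N})$ for any given $N$. This reduces the claim to the
first case.\fin

\begin{lem}\label{parity}
Let $(U,V)$ be a Gaussian vector in $\R\times\R^d$ with ${\rm Var}\,U=R^2\gtrsim1$,
${\rm Var}\,V_i\lesssim1$, $|{\rm Cov}(U,V_i)|\lesssim1$ and $\E V=\mu$. Suppose that $\Phi(y,v)$ and
its first two derivatives in $v$ are $O((1+|v|)^C)$. Then
\[
\|\partial_y^r\,\E\Phi(y+U,V)\|_\infty\lesssim R^{-r}(1+|\mu|)^{C'},\qquad r\le2 .
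\]
For $r\le1$ the bound improves by a factor $R^{-1}+|\mu|$ if $\Phi$ is odd in $v$. The same holds if
$\Phi=\partial_y\Phi_1$ with $\Phi_1$ satisfying the hypothesis.
\end{lem}

\noindent{\bf Proof.} We may assume $\E U=0$. Write $V=\mu+\varsigma U/R+V'$, where
$|\varsigma|\lesssim R^{-1}$ and $V'$ is centered and independent of $U$. With
$\Phi_0(y,v)=\E\Phi(y,v+V')$,
\[
\E\Phi(y+U,V)=\int\Phi_0\Big(y',\mu+\varsigma\,\frac{y'-y}R\Big)\varphi\Big(\frac{y'-y}R\Big)\frac{dy'}R .
\]
Each derivative in $y$ produces a factor $R^{-1}$, and a further factor $\varsigma$ if it falls on
$\Phi_0$. If $\Phi$ is odd in $v$, so is $\Phi_0$, and then $|\Phi_0(y,v)|\lesssim|v|(1+|v|)^C$. The
last assertion is the first one applied to $\Phi_1$.\fin

\section{Lamperti transform and one-step expansion}

In this section $\sigma\in\Sigma^\gamma$, with $\gamma>0$ and $m\le\gamma\le m+1$. We allow a bounded
measurable drift $b$, which means that $b(X^n_{j/n})/n$ is added to the right-hand side of
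(\ref{scheme}). Constants depend on the coefficients only through $\|\sigma\|_{C^\gamma}$,
$\inf\sigma$ and $\|b\|_\infty$. Set
\[
a=\ell^\gamma,\quad A=\ell^{\gamma\wedge1},\quad D=n^{H-1}{\bf 1}_{\{b\ne0\}},\qquad
(q,z)=\begin{cases}(A^2,\ A^3+AD),&m\le1,\\(0,\ a^2+AD),&m\ge2.\end{cases}
\]
Note that $q\le a\le A$.

The sequence $x_j=X^n_{j/n}/\ell$ follows the scheme with increments $\xi_j$, coefficient
$\s=\sigma(\ell\,\cdot)$, and a drift $O(D)$ at each step. Write $\bar\s=P_\Lambda\s$ and
$\s^\sharp=\s-\bar\s$. Let $u$ solve $u'=\bar\s(u)$ with $u(0)=x_0$, and put
\[
w=u',\qquad v=\log w,\qquad y_j=u^{-1}(x_j),\qquad K_j=y_j-S_j,\qquad K_{-1}=0 .
\]
The function $w$ is bounded above and below by positive constants. The functions $w(\cdot/\ell)$ and
$v(\cdot/\ell)$ are bounded in $C^\gamma$. Bernstein's inequalities and the chain rule give
\begin{equation}\label{reg}
\|\partial^r\s^\sharp\|_\infty\lesssim a\quad(r\le m),\qquad
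\|\partial^rh\|_\infty\prec\ell^{r\wedge\gamma}\quad(h=\bar\s,\,w,\,1/w,\,v;\ r\ge0).
\end{equation}
Moreover $1/\s-1/\bar\s=-\s^\sharp/\bar\s^2+O(a^2)$, and $\s^\sharp$ has a primitive which is $O(a)$.
An integration by parts therefore yields
\begin{equation}\label{Fy}
|F(X^n_{j/n})-\ell y_j|\le O_\prec(aA)\,(1+\ell|y_j|).
\end{equation}
So the error is essentially $\ell K_j$.

\begin{lem}\label{step}
With $\beta_j=(n\ell)^{-1}(b/\sigma)(X^n_{j/n})$, we have $K_{j+1}-K_j=\beta_j+e_j$, where
\[
e_j=f(y_j,\xi_j)+g(y_j,\xi_j)+N_j+O_\prec(z)
\]
and the following properties hold.
\begin{enumerate}
\item $f(y,\xi)=\sum_{i=0}^m\int_0^1k_i(t)\,\xi^{m+2+i}J_i(y+t\xi)\,dt$. The $k_i$ are fixed
polynomials, and only $i=0$ occurs if $m\le1$. The $J_i$ are determined by $\bar\s$. They and their
derivatives are $\prec a$, and
\begin{equation}\label{J}
\|P_\lambda J_i\|_\infty\prec a\,\lambda^{m+1-\gamma}\ell^{i\wedge1},\qquad\ell\le\lambda\le\Lambda .
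\end{equation}
\item $g=0$ if $m\ge2$. If $m\le1$, then
$g(y,\xi)=\xi^3\iint v'(y+t\xi)v'(y+t'\xi)\,\nu(dt,dt')+\xi^2g_0'(y)$. Here $\nu$ is a fixed finite
signed measure on $[0,1]^2$, and $g_0$ and its derivatives are $\prec q$.
\item $N_j\prec a$, and $\E_{0,j}N_j$ is negligible for $j\ge1$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} First consider one step with the coefficient $\bar\s$, no drift, and an
increment $\xi\prec1$. It maps $u(y)$ to $\sum_{i\le m+1}u^{(i)}(y)\xi^i/i!$, which we write as
$u(y+\xi+e)$. By Taylor's formula and (\ref{reg}), $e\prec a$ and
\[
e=-\frac{\xi^{m+2}}{w(y+\xi)}\int_0^1\frac{(1-t)^{m+1}}{(m+1)!}\,w^{(m+1)}(y+t\xi)\,dt+O_\prec(a^2).
\]

If $m\ge2$, expand $1/w(y+\xi)$ to order $m$ around $y+t\xi$. This gives $e=f+O_\prec(a^2)$, with
$J_i=h_iw^{(m+1)}$ and $h_i=(1/w)^{(i)}$. Put $\tilde w=(1-P_\lambda)w^{(m)}$, so that
$\|\tilde w\|_\infty\lesssim a\lambda^{m-\gamma}$ and
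\[
J_i=h_i\,P_\lambda w^{(m+1)}+(h_i\tilde w)'-h_i'\tilde w .
\]
Since $\gamma\ge2$, we have $h_i\prec\ell^{i\wedge1}$ and $h_i'\prec\ell^{1+i\wedge1}$. This proves
(\ref{J}).

If $m\le1$, put $h(r)=v(y+r)-v(y)$. The equation for $e$ reads
$\int_0^{\xi+e}\exp(h(r))\,dr=\xi+\frac m2v'(y)\xi^2$. Hence
\[
e=f-\frac12\int_0^\xi h^2-f\,h(\xi)+O_\prec(A^3),\qquad f=\frac m2v'(y)\xi^2-\int_0^\xi h .
\]
This $f$ has the required form with $J_0=v^{(m+1)}$, for which (\ref{J}) is Bernstein's inequality.
Writing $h(r)=r\int_0^1v'(y+tr)dt$, we see that the two quadratic terms form the first part of $g$.

The true step differs from this one by the drift and by $\sum_{i\le m}c_i(x_j)\xi_j^{i+1}$. Here
$c_0=\s^\sharp$ and $c_1=(\s^2-\bar\s^2)'/4$. In general $c_i$ is a linear combination of products of
$i+1$ derivatives, of order at most $m$, of $\bar\s$ and $\s^\sharp$. Each product has at least one
factor coming from $\s^\sharp$, so $c_i\prec a$. Apply $u^{-1}$ and the mean value theorem. The
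intermediate point is $S_{j+1}+K_{j-1}+O_\prec(a+D)$, so the additional increment of $K$ is
\[
\beta_j+\frac{\sum_ic_i(x_j)\xi_j^{i+1}}{w(S_{j+1}+K_{j-1})}+O_\prec(z).
\]

Let $\Lambda'=\Lambda/(2m+3)$. We claim that $P_{\Lambda'}c_i\prec a^2$. This is clear for a product
with two factors coming from $\s^\sharp$. In a product with only one, we may replace each $\bar\s$ by
$P_{\Lambda'}\s$ at the cost of $O_\prec(a^2)$. The spectrum of the product then avoids
$(-3\Lambda',3\Lambda')$, which proves the claim. In the same way
$\varrho=P_{\Lambda'}(\s^2-\bar\s^2)/4\prec a^2$.

For $m\ge2$, the terms $P_{\Lambda'}c_i$ go into $O_\prec(z)$. For $m\le1$ we have
$P_{\Lambda'}c_0=0$. If $m=1$, the term $P_{\Lambda'}c_1=\varrho'$ contributes
$\xi_j^2g_0'(y_j)+O_\prec(z)$, with $g_0=\varrho(u)/w^2$. If $m=0$ we take $g_0=0$. What remains is
\begin{equation}\label{N}
N_j=\frac{\sum_{i\le m}c_i^\sharp(x_j)\xi_j^{i+1}}{w(S_{j+1}+K_{j-1})},\qquad
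c_i^\sharp=(1-P_{\Lambda'})c_i .
\end{equation}
Given $\mathscr G_0(j)$, the denominator is known, and $S_j$ is Gaussian with a fixed positive
variance. The variable $\xi_j$ is affine in $S_j$. The variable $x_j$ is affine in $S_j$ with slope
$\s(x_{j-1})$, up to a polynomial in $\xi_{j-1}$ with coefficients $O(\ell)$. Lemma \ref{high}
applies when the conditional means of $\xi_{j-1}$ and $\xi_j$ are at most $\Lambda$ in absolute
value. The complementary event has negligible probability.\fin

We next average $f$ and $g$ at a given scale. Put
\[
f_{0,j}(y)=f(y+S_j,\xi_j),\qquad f_{\tau,j}(y)=\E_{\tau,j}f_{0,j}(y)\quad(\tau\ge1),\qquad
\pi(\tau)=a\,\tau^{-H(m+1-\gamma)-\theta{\bf 1}_{\{m\text{ odd}\}}}.
\]
Estimate (\ref{Qb}) below is the cancellation of the quadratic bias.

\begin{lem}\label{pred}
For $3\tau\le j<n$,
\begin{align}
\|\partial^rf_{\tau,j}\|_\infty&\prec\pi(\tau)\,\tau^{-rH},&&r\le2,\label{fb}\\
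\|\partial^r\E_{\tau,j}\,g(\cdot+S_j,\xi_j)\|_\infty&\prec q\,\tau^{-\theta-rH},&&r\le1,\ \tau\ge1.\label{gb}
\end{align}
If $m\le1$, there is a power of two $C_0\ge4$ with the following property. For $\tau'\ge C_0\tau^+$,
$j\ge3\tau'$ and $j-3\tau^+\le k<j$,
\begin{equation}\label{Qb}
\|\partial^r\E_{\tau',j}[f'_{\tau,j}\,f_{\tau,k}]\|_\infty
\prec\tau^{-H}\pi(\tau)^2\,(\tau/\tau')^\theta\,\tau'^{-rH},\qquad r\le1 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} For $\tau=0$, (\ref{fb}) follows from Lemma \ref{step}. Let $\tau\ge1$. Let
$(U_t,\xi')$ be an auxiliary independent copy of
\[
\big((1-t)S^{0,\tau}_0+tS_1^{0,\tau},\ S^{0,\tau}_1-S^{0,\tau}_0\big),
\]
and let $\E'$ denote integration over auxiliary variables. We have ${\rm Var}\,U_t\asymp\tau^{2H}$,
and ${\rm Cov}(U_t,\xi')=O(1)$ by stationarity. So $\E'[\xi'|U_t]=\varsigma_tU_t$ with
$|\varsigma_t|\lesssim\tau^{-2H}$.

Condition on $U_t$ and apply Lemma \ref{high} with $\lambda=\Lambda\tau^{-H}$. Up to a term which is
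negligible together with its derivatives,
\begin{equation}\label{rep}
f_{\tau,j}(y)=\sum_i\int_0^1k_i(t)\,\E'\Big[(P_\lambda J_i)(y+Z^\tau_j+t\zeta^\tau_j+U_t)\,
M_{i,t}(\zeta^\tau_j+\varsigma_tU_t)\Big]dt .
\end{equation}
Here $M_{i,t}$ is a polynomial with bounded coefficients and the parity of $m+i$. Its argument is
$\prec\tau^{H-1}+\tau^{-H}\lesssim\tau^{-\theta}$. Thus the term $i=0$ gains a factor $\tau^{-\theta}$
when $m$ is odd. The terms $i\ge1$ gain $\ell\le\tau^{-\theta}$ by (\ref{J}). Each derivative costs
$\lambda$, and (\ref{fb}) follows.

For (\ref{gb}), use the variable $\bar y=y+(t+t')\xi/2$ and put $h=(t-t')/2$. The integrand in $g$
becomes $\xi^3v'(\bar y+h\xi)v'(\bar y-h\xi)$, which is odd in $\xi$. The other part of $g$ is a
derivative in $y$. Apply Lemma \ref{parity} with $R\asymp\tau^H$ and
$\mu=\zeta_j^\tau\prec\tau^{H-1}$.

We turn to (\ref{Qb}). Formula (\ref{rep}) also holds for $\tau=0$, with $U_t=0$ and with $J_0$ in
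place of $P_\lambda J_0$. In that case the powers of $\tau$ below are read as $1$. Take two
independent auxiliary variables $U_t,U'_{t'}$ and define $\bar y,d,d_1,d_2$ by
\begin{align*}
\bar y+d&=\tau^{-H}(y+Z_j^\tau+t\zeta_j^\tau+U_t),&d_1&=\tau^\theta(\zeta_j^\tau+\varsigma_tU_t),\\
\bar y-d&=\tau^{-H}(y+Z_k^\tau+t'\zeta_k^\tau+U'_{t'}),&d_2&=\tau^\theta(\zeta_k^\tau+\varsigma_{t'}U'_{t'}).
\end{align*}
After division by $\tau^{-H}\pi(\tau)^2$, the product $f'_{\tau,j}f_{\tau,k}$ is an average, with
bounded weight, of
\[
J'(\bar y+d)J(\bar y-d)M(d_1)\tilde M(d_2)
=\tfrac12(\partial_{\bar y}+\partial_d)\big[J(\bar y+d)J(\bar y-d)\big]M(d_1)\tilde M(d_2).
\]
Here $J$ is a rescaling of $P_\lambda J_0$, and $J$ and its derivatives are $\prec1$. The polynomials
$M,\tilde M$ have bounded coefficients and the same parity. The bracket is even in $d$. Hence the
expression is the sum of a derivative in $\bar y$ and an odd function of $V=(d,d_1,d_2)$.

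Given $\mathscr G_{\tau'}(j)$, write $Z^\tau=Z^{\tau'}+\tilde S$ with $\tilde S=S^{\tau,\tau'}$. The
first term is known, and the second is independent of $\mathscr G_{\tau'}(j)$ on $[k,j+1]$. By
(\ref{inc}), $V$ has bounded conditional variances and conditional mean
$\mu\prec(\tau/\tau')^{1-H}$. The centered part of $\bar y$ is $\tau^{-H}\tilde S_j$ plus a variable
of bounded variance. Its standard deviation is therefore $R\asymp(\tau'/\tau)^H$ if $C_0$ is large.
Finally, for $i,i'\in[k,j+1]$, stationarity gives
\[
|{\rm Cov}(\tilde S_j,\tilde S_i-\tilde S_{i'})|
=\tfrac12\big|\E(\tilde S_i-\tilde S_{i'})(\tilde S_i+\tilde S_{i'}-2\tilde S_j)\big|
\lesssim\tau^H\|\tilde S_i-\tilde S_{i'}\|_{L^2}.
\]
So the conditional covariances of $\bar y$ and $V$ are bounded. Lemma \ref{parity} gives (\ref{Qb}),
because $R^{-1}+|\mu|\prec(\tau/\tau')^\theta$.\fin

\section{Sharp rate of convergence of the schemes}

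\subsection{Statement of the main results}

\begin{thm}\label{main}
Let $m\ge0$, $H\in(0,1)$ and $\gamma>0$ with $\gamma\ge m$. Assume that the exponent $\rho$ in
(\ref{rho}) is positive.
\begin{enumerate}
\item For all $\sigma\in\Sigma^\gamma$, $p<\infty$ and $\ve>0$, we have
$\|\mathcal E_n(\sigma)\|_{L^p}\le Cn^{-\rho+\ve}$. The constant depends on $\sigma$ only through
$\|\sigma\|_{C^\gamma}$ and $\inf\sigma$. In particular $n^{\rho-\ve}\mathcal E_n(\sigma)\to0$ almost
surely.
\item If $H>1/(m+2)$, then for every $\ve>0$ there is $\sigma\in\Sigma^\gamma$ such that
$\|\mathcal E_n(\sigma)\|_{L^2}>n^{-\rho-\ve}$ for infinitely many $n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{crit}
Let $m=0$, $H>1/2$ and $\gamma=(1-H)/(3H)$. For every $c\in\R$ there are $\sigma\in\Sigma^\gamma$ and
a deterministic sequence $n_i\to\infty$ such that, almost surely,
\[
\max_{k\le n_i}\big|X^{n_i}_{k/n_i}-F^{-1}(B_{k/n_i}+ck/n_i)\big|\longrightarrow0 .
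\]
Consequently, the Euler scheme converges to the solution of (\ref{sde}) for every
$\sigma\in\Sigma^{\gamma'}$ if and only if $\gamma'>(1-H)/(3H)$.
\end{thm}

Convergence persists for $dX=b(X)dt+\sigma(X)dB$, whose solution is no longer explicit. We define it
by $X=F^{-1}(Y)$, where
\begin{equation}\label{Y}
Y_t=B_t+\int_0^t(b/\sigma)(F^{-1}(Y_s))\,ds .
\end{equation}
We use the following result of Catellier and Gubinelli \cite[Theorem 1.9]{CG}. If $h\in C^\beta$ with
$\beta>\max\{0,1-1/(2H)\}$, then for almost every path of $B$ the equation
$Y_t=B_t+\int_0^th(Y_s)ds$ has exactly one continuous solution.

\begin{thm}\label{drift}
Under the assumptions of Theorem \ref{main}, let $\sigma\in\Sigma^\gamma$ and $b\in C^\beta$, with
$\max\{0,1-1/(2H)\}<\beta\le\gamma$. Then the scheme with drift converges almost surely to
$F^{-1}(Y)$, uniformly on the grid.
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
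\item The Euler scheme keeps the exponent $2H-1$ of the smooth case exactly when
$\gamma\ge\max\{1/3,\,1-1/(2H)\}$. Its three regimes meet at $(H,\gamma)=(3/4,1/3)$.
\item For $m\ge1$, the condition $\rho>0$ is equivalent to $\rho_m>0$, that is, to $H>1/(m+2)$ for
even $m$ and $H>1/(m+3)$ for odd $m$. This is the precise range of $H$ for the last assertion of the
abstract, which holds down to $1/(m+3)$ only for odd $m$. For example, the Milstein scheme converges
for all $\sigma\in\Sigma^1$ and all $H>1/4$.
\item The restriction $H>1/(m+2)$ in part 2 is automatic for even $m$. It is used only to quote
(\ref{gn}).
\item The exponent $\rho$ is a worst-case exponent over $\Sigma^\gamma$. We do not claim a limit law
for each rough $\sigma$, nor a rate in Theorem \ref{drift}.
\end{enumerate}}
\end{rem}

\subsection{Proof of the upper bound and of Theorem \ref{drift}}

Since $\rho=\rho_m$ for $\gamma\ge m+1$, we may assume $\gamma\le m+1$. We shall prove that
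\begin{equation}\label{chain}
\max_{k\le n}\Big|F(X^n_{k/n})-B_{k/n}-\frac1n\sum_{j<k}(b/\sigma)(X^n_{j/n})\Big|
\prec n^{-\rho}+A\,{\bf 1}_{\{b\ne0\}} .
\end{equation}

{\it 1. The induction hypothesis.} Define the power sums
\[
\kappa(t)=at^{1/2}+t\pi(t)+qt^{1-\theta}+(z+D)t,\qquad\delta(t)=t^{-H}\kappa(t),\qquad
\rr(t)=\pi(t)\delta(t)+qt^{-\theta}+z .
\]
We have
\begin{equation}\label{budget}
\ell\big(an^{1/2}+n\pi(n)+qn^{1-\theta}+nz\big)\lesssim n^{-\rho}+A\,{\bf 1}_{\{b\ne0\}} .
\end{equation}
Indeed, the first two terms are $n^{1/2-H(1+\gamma)}$ and $n^{-\rho_m}$, and the part $AD$ of $z$
gives the last term on the right. If $m=0$, then $H>1/2$, and the remaining terms are $n^{-2H\gamma}$
and $n^{1-H(1+3\gamma)}$. In this case $H(1+\gamma)-\frac12$ is the mean of $2H-1$ and $2H\gamma$. If
$m\ge1$, the remaining terms are at most $n^{-\rho_m}$.

Fix $\ve>0$. Since $\delta(1)\lesssim a+D$, (\ref{ps}) and (\ref{budget}) give $c>0$ such that
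\begin{equation}\label{small}
\delta(t)\lesssim n^{-c},\qquad1\le t\le n^{1-\ve}.
\end{equation}
Introduce
\[
\mathscr R_\tau(j)=\E_{\tau,j}\big[e_j-f_{\tau,j}(K_{j-3\tau})\big],\qquad
I_\tau=f_{\tau,j}(K_{j-3\tau})-f_{\tau,j}(K_{j-3\tau^+}).
\]
The fields $\mathscr G_\tau(j)$ decrease with $\tau$, and $K_{j-3\tau}$ is
$\mathscr G_\tau(j)$-measurable for $\tau\ge1$. Hence
\begin{equation}\label{tele}
\mathscr R_\tau(j)=\E_{\tau,j}\Big[\mathscr R_{\tau_0}(j)+\sum_{\tau_0\le\tau'<\tau}I_{\tau'}\Big],
\qquad\tau_0<\tau .
\end{equation}

For a scale $T\le n^{1-\ve}$, let $(\mathscr H_T)$ be the statement that, for all scales $\tau\le T$,
\[
K_j-K_k\prec\kappa(\tau)\quad\text{if }|j-k|\le\tau,\qquad\text{and}\qquad
\mathscr R_\tau(j)\prec\rr(\tau).
\]
The first bound then also holds for $|j-k|\lesssim\tau$. Lemma \ref{step} and (\ref{tele}) give
$(\mathscr H_1)$. We show that $(\mathscr H_T)$ implies $(\mathscr H_{T'})$ for
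$T'\le\min(Tn^\eta,n^{1-\ve})$, where $\eta>0$ is a small constant. Only boundedly many such steps are
needed, so the relation $\prec$ is preserved.

Assume $(\mathscr H_T)$. By the triangle inequality, (\ref{fb}) and (\ref{tele}) with $\tau_0=T$, both
bounds hold up to the scale $T'$ with an extra factor $\omega(\tau)$. Here $\omega(\tau)=1$ for
$\tau\le T$, and $\omega(\tau)=n^{C\eta}$ otherwise, with $C$ independent of $\eta$. In particular
\begin{equation}\label{I}
I_{\tau}\prec\omega(\tau)\pi(\tau)\delta(\tau).
\end{equation}

The same telescoping gives the following rule. Let $\tau_0\ge1$, and let $\Phi$ be a random function
such that $\|\partial^r\E_{\tau',j}\Phi\|_\infty\prec h(\tau')\tau'^{-rH}$ for $r\le1$ and
$\tau_0\le\tau'\le\tau$. Then
\begin{equation}\label{freeze}
\E_{\tau,j}\big[\Phi(K_{j-3\tau_0})\big]\prec h(\tau)
+\sum_{\tau_0\le\tau'<\tau}\omega(\tau')\delta(\tau')h(\tau').
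\end{equation}

Fix $T<\tau\le T'$ and $j\ge3\tau$. In the next two steps we prove that
\begin{equation}\label{goal}
\mathscr R_\tau(j)=O_\prec(\rr(\tau))+\sum_{\tau'\in\mathcal I}\E_{\tau,j}I_{\tau'},
\end{equation}
where $\mathcal I$ is a set of scales $\tau'<\tau$ satisfying $\tau'^+\gtrsim\tau n^{-\eta}$ and
$\pi(\tau')\delta(\tau')\lesssim\rr(\tau)$.
\medskip

{\it 2. Proof of (\ref{goal}) for $m\ge2$.} Here $\mathscr R_0(j)\prec z$. Also
$\pi(1)\delta(1)\lesssim a(a+D)\lesssim z$, so $\pi(\tau')\delta(\tau')\lesssim\rr(\tau)$ for all
$\tau'\le\tau$ by (\ref{ps}). Apply (\ref{tele}) with $\tau_0=0$ and (\ref{I}), and take
$\mathcal I=\{\tau':T<\tau'<\tau\}$.
\medskip

{\it 3. Proof of (\ref{goal}) for $m\le1$.} First note that
\begin{equation}\label{absorb}
\sum_{\tau'\le\tau}\omega(\tau')^2\delta(\tau')\rr(\tau')\prec\rr(\tau).
\end{equation}
For $\tau'\le T$ this follows from (\ref{ps}), since $\delta(1)\rr(1)\lesssim A(A+D)^2\lesssim z$.
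For $\tau'>T$ each term is at most $n^{C'\eta-c}\rr(\tau)$ by (\ref{small}), and we take $\eta$ small.

Next, $\E_{\tau,j}\mathscr R_0(j)=\E_{\tau,j}\,g(y_j,\xi_j)+O_\prec(z)$. Replacing $y_j$ by
$S_j+K_{j-3}$ costs $q\delta(1)\lesssim z$. By (\ref{gb}), (\ref{freeze}) and (\ref{absorb}), we get
$\E_{\tau,j}\mathscr R_0(j)\prec\rr(\tau)$.

Take $\mathcal I=\{\tau'<\tau:C_0\tau'^+>\tau\}$. These scales are comparable with $\tau$, so they
have the required properties. Let $\tau'<\tau$ be any other scale, and put $j_0=j-3C_0\tau'^+\ge0$.
Until (\ref{second}), the functions $\omega,\pi,\delta,\rr$ are evaluated at $\tau'$. By Taylor's
formula and (\ref{fb}),
\[
I_{\tau'}=f'_{\tau',j}(K_{j_0})\sum_{j-3\tau'^+\le k<j-3\tau'}(\beta_k+e_k)
+O_\prec(\omega^2\pi\delta^2).
\]

For each $k$ in this sum, $\mathscr G_\tau(j)\subset\mathscr G_{\tau'}(k)$, and the weight
$f'_{\tau',j}(K_{j_0})$ is $\mathscr G_{\tau'}(k)$-measurable. Indeed, if $\tau'\ge1$ the weight
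depends only on $Z^{\tau'}$ and $K_{j_0}$, and $j_0\le k-3\tau'$. If $\tau'=0$ it depends only on
$S_j$, $S_{j+1}$ and $K_{j_0}$, and $j_0<k<j$. This is where two-sided conditioning is needed.

Under $\E_{\tau,j}$ we may therefore replace $e_k$ by
\[
f_{\tau',k}(K_{k-3\tau'})+\mathscr R_{\tau'}(k)=f_{\tau',k}(K_{j_0})+O_\prec(\omega\rr).
\]
There are $O(\tau')$ indices $k$, and $\tau'^{1-H}\pi\le\delta$. With
$\Phi=\sum_kf'_{\tau',j}f_{\tau',k}$, we obtain
\begin{equation}\label{second}
\E_{\tau,j}I_{\tau'}=\E_{\tau,j}\big[\Phi(K_{j_0})\big]
+O_\prec\big(\omega^2\delta\rr+\tau'^{1-H}\pi D\big).
\end{equation}

The first error term is handled by (\ref{absorb}). By (\ref{ps}), the second is at most
$aD+\pi(\tau)\delta(\tau)\lesssim\rr(\tau)$. By (\ref{Qb}), the rule (\ref{freeze}) applies to $\Phi$
with $\tau_0=C_0\tau'^+$ and
\[
h(\tau'')=\tau'^{1-H}\pi(\tau')^2(\tau'/\tau'')^\theta
\le a^2\tau''^{-\theta}+\tau''^{1-H}\pi(\tau'')^2\le\rr(\tau''),
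\]
where we used (\ref{ps}) in the variable $\tau'$. So $\E_{\tau,j}[\Phi(K_{j_0})]\prec\rr(\tau)$ by
(\ref{absorb}). Together with (\ref{tele}), this proves (\ref{goal}).
\medskip

{\it 4. End of the induction.} By (\ref{I}) and (\ref{small}), the sum in (\ref{goal}) is
$\prec n^{C'\eta}\pi(\tau)\delta(\tau)\lesssim\pi(\tau)$. Hence, for all $\tau\le T'$,
\begin{equation}\label{profile}
\E_{\tau,j}\,e_j\prec\pi(\tau)+q\tau^{-\theta}+z .
\end{equation}
Since $\mathscr F_{j-3\tau}\subset\mathscr G_\tau(j)$ for $\tau\ge1$, Lemma \ref{sum} gives the first
bound of $(\mathscr H_{T'})$. So (\ref{I}) holds with $\omega=1$, and (\ref{goal}) gives the second
bound.
\medskip

{\it 5. Conclusion.} We now have (\ref{profile}) for all $\tau\le n^{1-\ve}$. Apply Lemma \ref{sum} on
blocks of length $n^{1-\ve}$ and use (\ref{budget}). This gives
\[
\ell\max_{k\le n}\Big|\sum_{j<k}e_j\Big|\prec n^{C\ve}\big(n^{-\rho}+A\,{\bf 1}_{\{b\ne0\}}\big).
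\]
Since $\ve$ is arbitrary and $aA\le n^{-\rho}$, (\ref{chain}) follows from (\ref{Fy}). As $F^{-1}$ is
Lipschitz, part 1 of Theorem \ref{main} is proved. Its last assertion follows from the
Borel--Cantelli lemma.

In Theorem \ref{drift}, the left-hand side of (\ref{chain}) likewise tends to $0$ almost surely. The
Riemann sums in (\ref{chain}) are uniformly Lipschitz in $k/n$. Hence the linear interpolations of
$F(X^n)$ are almost surely relatively compact, and every limit point solves (\ref{Y}). The uniqueness
result of \cite{CG} concludes the proof.\fin

\subsection{Proof of the lower bound and of Theorem \ref{crit}}

In this subsection $b=0$.
\medskip

{\it 1. Periodic perturbations.} Let $m=0$, $H>1/2$, and let $\sigma_0\in\Sigma^\infty$ have Lamperti
transform $F_0$. Let $h$ be a bounded function with mean zero and period at most $2\pi$, and let
$0\le a\le n^{-c}$. Consider
\begin{equation}\label{pert}
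\sigma=\sigma_0\cdot\big(1+a\,h(F_0/\ell)\big).
\end{equation}
In Steps 1--3 and in cases (a) and (b) of Step 5, $y_j$ denotes $F_0(X^n_{j/n})/\ell$, and constants
may depend on $\sigma_0$. Writing $\langle h^2\rangle$ for the mean of $h^2$, Taylor's formula and a
change of variables give
\begin{gather}
y_{j+1}=y_j+(1+ah(y_j))\xi_j+O(\ell\xi_j^2),\label{rec}\\
F(X^n_{j/n})=\ell\int_0^{y_j}\frac{dy}{1+ah(y)}
=\ell y_j\big(1+a^2\langle h^2\rangle+O(a^3)\big)+O(a\ell).\label{harm}
\end{gather}

{\it 2. The cubic drift.} Let $h(y)=\sum_\lambda\hat h_\lambda e^{i\lambda y}$ be a fixed real
trigonometric polynomial with nonzero integer frequencies. We claim that, uniformly in $k\le n$,
\begin{equation}\label{ratchet}
F(X^n_{k/n})-B_{k/n}=c_*a^3n^{1-H}\frac kn+O_\prec\big(a^2+a^4n^{1-H}+n^{1-2H}\big).
\end{equation}
Here, with $S$ extended to negative times,
\begin{multline}\label{cstar}
c_*=\sum_{\lambda_0+\lambda_1+\lambda_2=0}\hat h_{\lambda_0}\hat h_{\lambda_1}\hat h_{\lambda_2}
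\Big\{-\frac{\lambda_0^2}2\sum_{t\ge1}\E\big[\xi_0\xi_{-t}^2e^{i\lambda_0(S_0-S_{-t})}\big]\\
+\lambda_0\lambda_2\sum_{t'>t\ge1}
\E\big[\xi_0\xi_{-t}\xi_{-t'}e^{i\lambda_0(S_0-S_{-t})-i\lambda_2(S_{-t}-S_{-t'})}\big]\Big\}.
\end{multline}
The series converge by (\ref{lnd}).

Let $T=\lceil\Lambda^2\rceil$. Telescoping (\ref{rec}) gives
\begin{multline}\label{duhamel}
e^{i\lambda y_j}=e^{i\lambda(y_{j-T}+S_j-S_{j-T})}\\
+\sum_{k=j-T}^{j-1}e^{i\lambda(y_k+S_j-S_k)}
\Big(i\lambda ah(y_k)\xi_k-\frac{\lambda^2a^2}2h(y_k)^2\xi_k^2\Big)+O_\prec(a^3+\ell).
\end{multline}
For $j\ge3T$, insert this in $ah(y_j)\xi_j$ and expand $h$. Whenever a factor $e^{i\lambda'y_k}$ with
$\lambda'\ne0$ appears in the sum, apply (\ref{duhamel}) to it. After three rounds,
\[
ah(y_j)\xi_j=\Xi_j+a^2\Gamma_2(j)+a^3\Gamma_3(j)+O_\prec(a^4+\ell).
\]
Here $\Gamma_2,\Gamma_3$ collect the terms whose total frequency has become zero. The variable $\Xi_j$
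collects the terms which contain the first term of (\ref{duhamel}).

Each term of $\Xi_j$ has the form $e^{i\lambda(y_{k-T}+S_k-S_{k-T})}$, with $\lambda\ne0$ and
$k\ge j-2T$, multiplied by a monomial in the $\xi$'s and by complex exponentials of at most two
subsequent increments. By (\ref{lnd}), $\E[\Xi_j|\mathscr F_{j-3T}]$ is negligible. As
$\Xi_j\prec a$, Lemma \ref{sum} with the power sum $a\tau^{-1/2}$ bounds the partial sums of $\Xi_j$
by $O_\prec(an^{1/2})$.

The $\Gamma_r(j)$ are stationary smooth functions of $\xi_{j-2T},\dots,\xi_j$, with gradients
$\prec1$. The covariance matrix of $(\xi_j)_{j<n}$ has norm $O(n^{2H-1})$. By the Gaussian Poincar\'e
inequality in $L^p$, the partial sums of $\Gamma_r(j)-\E\Gamma_r(j)$ are $\prec n^H$. Next,
\[
\Gamma_2(j)=-\sum_\lambda\lambda|\hat h_\lambda|^2\sum_{k=j-T}^{j-1}\xi_j\xi_k\sin\lambda(S_j-S_k)
\]
is odd in $S$, so it has mean zero. Finally, $\E\Gamma_3(j)$ is the expression (\ref{cstar})
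restricted to $t\le T$ and $t'-t\le T$. It differs negligibly from $c_*$. Therefore
\[
y_k=S_k+c_*a^3k+O_\prec(an^{1/2}+a^2n^H+a^4n+\ell n).
\]
With (\ref{harm}) and $an^{1/2-H}\le a^2+n^{1-2H}$, this proves (\ref{ratchet}).
\medskip

{\it 3. The constant $c_*$ can be nonzero.} Take $h(y)=\sin\mu y+\cos Ny+\cos(N+\mu)y$, with integers
$N>2\mu>0$. The triples in (\ref{cstar}) are the permutations of $\pm(\mu,N,-N-\mu)$. Let
$N\to\infty$. By (\ref{lnd}), a series tends to zero, together with its prefactor, whenever a
frequency of order $N$ occurs in its exponential. This is always the case for the second series. Only
the first series with $\lambda_0=\pm\mu$ remains, and
\[
c_*\longrightarrow-\frac{\mu^2}4\sum_{t\ge1}\E\big[\xi_0\xi_{-t}^2\sin\mu(S_0-S_{-t})\big].
\]
The term $t=1$ of this sum equals $(2^{2H-1}-1)(3\mu-\mu^3)e^{-\mu^2/2}$. The other terms add up to
$O(\mu^3e^{-2^{2H}\mu^2/2})$. Hence $c_*\ne0$ if first $\mu$ and then $N$ are chosen large. We fix
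such an $h$. Replacing $h$ by $-h$ changes the sign of $c_*$.
\medskip

{\it 4. Proof of Theorem \ref{crit}.} Choose the sign of $h$ and $a_*\ge0$ so that $c_*a_*^3=c$. Start
from $\sigma_0=1$ and define
\[
\sigma_i=\sigma_{i-1}\cdot\big(1+a_*\ell_i^\gamma\,h(F_{i-1}/\ell_i)\big),\qquad\ell_i=n_i^{-H},
\]
where $F_{i-1}$ is the Lamperti transform of $\sigma_{i-1}$. For a continuous coefficient $\sigma$
with values in $[1/2,2]$, let $\Delta_n(\sigma)=\max_k|F(X^n_{k/n})-B_{k/n}-ck/n|$.

Since $3H\gamma=1-H$, (\ref{ratchet}) shows that
${\rm P}(\Delta_{n_i}(\sigma_i)\ge2^{-i})<2^{-i}$ if $n_i$ is large enough. For fixed $n$,
$\Delta_n$ is pathwise continuous in $\sigma$ for the uniform norm. So the same inequality holds in a
closed uniform neighborhood of $\sigma_i$. Let $n_i$ grow so fast that all later coefficients stay in
this neighborhood, that $1/2\le\sigma_i\le2$, and that $\ell_{i+1}\le\ell_i/2$.

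The function $\log(\sigma_i/\sigma_{i-1})$ is $O(\ell_i^\gamma)$ and has Lipschitz constant
$O(\ell_i^{\gamma-1})$, uniformly in $i$. Since
$\sum_i\min(\ell_i^\gamma,\ell_i^{\gamma-1}r)\lesssim r^\gamma$, the limit $\sigma=\lim\sigma_i$
belongs to $\Sigma^\gamma$. By the Borel--Cantelli lemma, $\Delta_{n_i}(\sigma)\to0$ almost surely.
The last assertion of the theorem follows from the case $c\neq0$ and Theorem \ref{main}.\fin

{\it 5. Proof of part 2 of Theorem \ref{main}.} Suppose first that $\rho=\rho_m$. Take
$\sigma\in\Sigma^\infty$ with $\sigma(y)=1+y-x$ near $x$. The limit in (\ref{gn}) is $\sigma(X_1)$
times integrals, along the solution or the flow, built from the functions
$h_m=-\mathscr D^{m+1}\sigma/((m+2)!\,\sigma)$ and $g_m=h_{m+1}-\sigma'h_m$ of \cite{GN}. Both are
nonzero constants near $x$, and $X$ stays near $x$ with positive probability. So in each of the four
cases of \cite[Theorem 4.1]{GN} the limit is not almost surely zero, which gives the claim.

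Suppose now that $\rho<\rho_m$. Let $\mathcal X$ be the closure of $\Sigma^\infty$ in
$\Sigma^\gamma$ for the $C^\gamma$ norm. It is a Baire space. By Fatou's lemma, the sets
\[
\{\sigma\in\mathcal X:\ \|\mathcal E_n(\sigma)\|_{L^2}>n^{-\rho-\ve}\text{ for some }n\ge N\}
\]
are open. It suffices to show that they are dense.

Fix $\sigma_0\in\Sigma^\infty$. Choose $\gamma'>\gamma$ such that
$\rho'=\rho(\gamma')<\min(\rho_m,\rho+\ve)$, and such that $2H\gamma'\ne H(1+3\gamma')-1$ if $m=0$.
Then $\gamma'<m+1$. Put $a=\ell^{\gamma'}$. In each case below we construct smooth coefficients,
depending on $n$ and tending to $\sigma_0$ in $C^\gamma$, for which
\[
\|F(X^n_1)-B_1\|_{L^2}\gtrsim\Lambda^{-C}n^{-\rho'} .
\]
This proves density, since $|F(X_1^n)-B_1|\lesssim\mathcal E_n$.

(a) {\it $m=0$ and $\rho'=H(1+3\gamma')-1$.} Use (\ref{pert}) with the function $h$ of Step 3. At
$k=n$ the main term of (\ref{ratchet}) is $c_*n^{-\rho'}$, and the remainder is smaller by a power of
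$n$.

(b) {\it $m=0$ and $\rho'=2H\gamma'$.} Use (\ref{pert}) with $h(y)=\cos\Lambda y$. By (\ref{rec}),
$(y_j,\xi_j)$ is Gaussian given $\mathscr F_{j-1}$, up to $O_\prec(\ell)$, and the variance of the
first coordinate is bounded below. Hence $\E[h(y_j)\xi_j|\mathscr F_{j-1}]\prec\ell$. Lemma \ref{sum}
gives $y_n=S_n+O_\prec(an^{1/2}+\ell n)$. By (\ref{harm}),
\[
F(X_1^n)-B_1=\tfrac12a^2B_1+O_\prec(a^3+an^{1/2-H}+n^{1-2H}).
\]
The first term dominates because $2H\gamma'<2H-1$.

(c) {\it $m\ge1$ and $\rho'=H(1+\gamma')-\frac12$.} Take
$\sigma(y)=\sigma_0(y)+a'\cos(4\Lambda y/\ell)$ with $a'=a\Lambda^{-\gamma'}$. These coefficients are
bounded in $C^{\gamma'}$, so Sections 3 and 4.2 apply with $\gamma'$ in place of $\gamma$. We return
to their notation.

The functions $\bar\s$ and $f$ are the same as for $\sigma_0$. So (\ref{fb}) also holds with
$\pi_0(\tau)=\ell^{m+1}\tau^{-\theta{\bf 1}_{\{m\text{ odd}\}}}$ in place of $\pi$. Moreover
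$q\tau^{-\theta}\le\pi_0(\tau)$, $z\le\ell^{m+2}$ and $\delta(1)\lesssim\ell$. Replace $y_j$ by
$S_j+K_{j-3}$, and use (\ref{freeze}) with $\omega=1$ together with (\ref{ps}). This gives
\[
\E_{\tau,j}(e_j-N_j)\prec\pi_0(\tau)+\ell^{m+2},\qquad\text{while}\qquad e_j-N_j\prec\ell^{m+1}.
\]
Summing as in Step 5 of Section 4.2, we get
\[
F(X^n_1)-B_1=\ell\sum_{j<n}N_j+O_\prec(n^{-\rho_m}+a\ell).
\]

If $k\le j-2$, then $N_k$ is $\mathscr G_0(j)$-measurable, so $\E N_kN_j$ is negligible. For $k=j-1$,
replace $S_j$ by $S_{j-1}$ in the denominator of $N_{j-1}$, at the cost of $O_\prec(a\ell)$. The
result is a polynomial in $S_j$ with $\mathscr G_0(j)$-measurable coefficients. Lemma \ref{high} then
gives $\E N_{j-1}N_j\prec a^2\ell$.

In (\ref{N}) we have, up to $O_\prec(a\ell)$,
\[
c_0^\sharp(y)=a'\cos4\Lambda y,\qquad c_1^\sharp(y)=-2\Lambda a'\,\bar\s(y)\sin4\Lambda y .
\]
So $\sum_ic_i^\sharp(y)^2\gtrsim a'^2$ for every $y$. Given $\mathscr F_j$, the variable $\xi_j$ is
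Gaussian with variance bounded above and below, and its mean lies in $[-2,2]$ with probability at
least $3/4$. By the equivalence of norms on polynomials of degree at most $m+1$,
$\E N_j^2\gtrsim a'^2$. Therefore
\[
\Big\|\ell\sum_{j<n}N_j\Big\|_{L^2}\gtrsim\ell a'n^{1/2}=\Lambda^{-\gamma'}n^{-\rho'},
\]
which dominates the remainder. The proof is complete.\fin

\end{document}
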